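\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
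\newcommand{\hm}{\mathrm{Hom}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\quot}{/\!\!/}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Simply Connected Wonderful Compactifications]{Simply Connected Wonderful Compactifications of Character Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a semisimple adjoint group over an algebraically closed field. Each presentation of a finitely generated group $\Gamma$ gives a wonderful compactification of the character variety $\fX_\Gamma(G)$. We show that if $\fX_\Gamma(G)$ is normal at the trivial representation, then for a suitable presentation the normalized compactification of the component through that point is simply connected. Nothing is assumed about the fundamental group of $\fX_\Gamma(G)$. In positive characteristic we require $\Gamma$ to have infinite abelianization, and this cannot be omitted. For simple $G$ over $\C$ we also remove normality, for all Zariski dense components of dimension at least twice the rank. For $\PGL_2(\C)$ the only exceptional components are curves of positive genus. Lastly, we show that the choice of presentation is essential, by disproving two conjectures of Biswas, Lawton and Ramras on exponent canceling groups.
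\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finitely generated group and $G$ a reductive group over an algebraically closed field $\Bbbk$. The closed conjugation orbits of homomorphisms $\Gamma\to G$ are the points of an affine variety $\fX_\Gamma(G)=\hm(\Gamma,G)\quot G$, the $G$-character variety of $\Gamma$. We write $\fX^0_\Gamma(G)$ for the connected component of the trivial representation.

Degenerations of representations lead to compactifications of $\fX_\Gamma(G)$. Morgan and Shalen \cite{MS} built one from valuations and actions on trees, and Manon \cite{Ma} built projective ones for free groups. For surface groups, recent work has concentrated on log Calabi--Yau compactifications; see \cite{AB,Su}.

When $G$ is semisimple of adjoint type, Biswas, Lawton and Ramras \cite{BLR2} used the wonderful compactification of $G$ to attach a projective compactification of $\fX_\Gamma(G)$ to each presentation of an arbitrary $\Gamma$. Their main theorem \cite[Theorem 1.1]{BLR2} gives simple connectivity in two situations. The first is a free group with its standard presentation, where the proof rests on \cite{BHP}. The second concerns the normalized compactification over $\C$, and assumes that $\fX_\Gamma(G)$ is normal and already simply connected. Simple connectivity of $\fX_\Gamma^0(G)$ is known for free, free abelian and orientable surface groups \cite{BL,BLR1}.

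Our first result removes the hypothesis on the fundamental group, and it is valid in every characteristic.

\begin{theorem}\label{main-thm}
Let $G$ be a semisimple group of adjoint type over an algebraically closed field $\Bbbk$, and let $\Gamma$ be a finitely generated group. If $\mathrm{char}\,\Bbbk>0$, assume that $\Gamma$ has infinite abelianization. Suppose that $\fX_\Gamma(G)$ is normal at the trivial representation, and let $X$ be the irreducible component through that point. Then every presentation of $\Gamma$ is Nielsen equivalent to one for which the normalized wonderful compactification of $X$ is \'etale simply connected, and also topologically simply connected when $\Bbbk=\C$.
\end{theorem}

This is proved in Section \ref{identity}. It contains both simple connectivity statements of \cite[Theorem 1.1]{BLR2}, since all bases of a free group give isomorphic compactifications. Example \ref{charp} shows that the condition on the abelianization cannot be dropped.

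In Section \ref{dense} we treat components that need not be normal and need not contain the trivial representation.

\begin{theorem}\label{dense-thm}
Let $G$ be a simple group of adjoint type over $\C$. Every finitely generated group $\Gamma$ has a presentation with the following property. If an irreducible component $X$ of $\fX_\Gamma(G)$ contains a Zariski dense representation and $\dim X\geq 2\,\mathrm{rank}(G)$, then the normalized wonderful compactification of $X$ is topologically and \'etale simply connected.
\end{theorem}

In rank one this gives a complete answer.

\begin{corollary}\label{rankone}
Let $\Gamma$ be finitely generated. The normalized wonderful compactification of an irreducible component $X$ of $\fX_\Gamma(\PGL_2(\C))$ is simply connected for some presentation if and only if $X$ is not a curve of positive geometric genus. One presentation serves all such components.
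\end{corollary}

The exceptional curves do occur, for example for two-bridge knot groups \cite{MPL}.

A group is \emph{exponent canceling} if it has a finite presentation whose relators lie in the commutator subgroup of the free group. For such $\Gamma$ and complex adjoint $G$, it is conjectured in \cite[Conjecture 2.7]{BLR1} that $\fX^0_\Gamma(G)$ is simply connected, and in \cite[Conjecture 4.6]{BLR2} that its normalized wonderful compactification is simply connected. The latter is defined in \cite{BLR2} when $\fX^0_\Gamma(G)$ is normal. In that case Theorem \ref{main-thm} shows that the second conjecture holds for a suitable presentation, which can be taken exponent canceling. Section \ref{counter} shows that it does not hold for all presentations, and that the first conjecture is false.

\begin{theorem}\label{counter-thm}
Let $G=\PGL_2(\C)$ and $g\geq 1$. There is an exponent canceling group $\Gamma$ such that $\fX^0_\Gamma(G)$ is normal and, for some presentation of $\Gamma$, the fundamental group of the normalized wonderful compactification of $\fX^0_\Gamma(G)$ surjects onto the fundamental group of a closed surface of genus $g$. In particular, $\fX^0_\Gamma(G)$ is not simply connected.
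\end{theorem}

Together, Theorems \ref{main-thm} and \ref{counter-thm} show that the fundamental group of the normalized compactification depends on the presentation.

The positive results come from one criterion, proved in Section \ref{contract}. We replace generators $\gamma_1,\ldots,\gamma_r$ by
\begin{equation}\label{sN}
\bs_N=(\gamma_1,\ \gamma_1^N\gamma_2\gamma_1^N,\ \ldots,\ \gamma_1^N\gamma_r\gamma_1^N).
\end{equation}
Multiplying by high powers of a proximal element is a classical device, going back to Tits \cite{Ti}. Here we apply it to a whole curve of representations on which the conjugacy class of $\gamma_1$ is constant. If that class goes to infinity and $N$ is large, the part of the limit curve that carries its fundamental group is contracted to a point. So it suffices to find $\gamma_1$ for which such curves carry the fundamental group of the compactification.

\section{Wonderful Compactifications and Their Covers}\label{prelim}

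All varieties, including $\hm(\Gamma,G)$, have their reduced structure. Let $G$ be semisimple of adjoint type and rank $\ell\geq1$, with simply connected cover $\wt G$. Fix opposite Borel subgroups $TU^+$ and $TU^-$ of $G$, and let $\wt T\subset\wt G$ be the maximal torus over $T$. We write $W$ for the Weyl group, $\alpha_1,\ldots,\alpha_\ell$ for the simple roots, and $\omega_1,\ldots,\omega_\ell$ for the fundamental weights. We also fix a cocharacter $\lambda:\Gm\to\wt T$ with $\langle\alpha_i,\lambda\rangle<0$ for all $i$.

We need two facts about the wonderful compactification $\ol G$.

\begin{theorem}[{\cite{DP,Str}; see \cite[Section 6.1]{BK}}]\label{wonderful}
Embed $T$ in $\A^\ell$ by $(\alpha_1^{-1},\ldots,\alpha_\ell^{-1})$.
\begin{enumerate}
\item Multiplication $U^-\times T\times U^+\to G$ extends to an open immersion $U^-\times\A^\ell\times U^+\to\ol G$. Denote the image of $(1,0,1)$ by $e$.
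\item Every ample line bundle on $\ol G$ is the pullback of $\mathcal O(1)$ by an equivariant morphism $\ol G\to\PP(\mathrm{End}\,V)$, for some $\wt G$-module $V$, that sends $e$ to the projection onto a highest weight line.
\end{enumerate}
\end{theorem}

Writing $U^\pm$ as products of root subgroups identifies the open set in (1) with an affine space with origin $e$. We call the resulting functions the \emph{big cell coordinates}.

As in \cite[Section 3]{BLR2}, fix an ample line bundle $L$ on $\ol G$ with an invariant section whose zero set is $\ol G\setminus G$. The quotient
$$\ol{\fX_{F_r}(G)}=\ol G^{\,r}\quot_{L^{\boxtimes r}}G$$
by simultaneous conjugation is a projective variety containing $\fX_{F_r}(G)$ as a dense open subset. By (2), the trace is a conjugation invariant section of $L$ that does not vanish at $e$. Hence $(e,\ldots,e)$ is semistable. We denote its image in $\ol{\fX_{F_r}(G)}$ by $\mathbf e$.

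By a \emph{presentation} of $\Gamma$ we mean a surjection $F_r\to\Gamma$, or equivalently a generating tuple $\bs$. Two presentations are \emph{Nielsen equivalent} if they differ by an automorphism of $F_r$. A presentation induces a finite injective morphism $\fX_\Gamma(G)\to\fX_{F_r}(G)$, which is a closed immersion in characteristic zero.

\begin{definition}
Let $X\subset\fX_\Gamma(G)$ be closed and irreducible. Its \emph{wonderful compactification} $\ol X_{\bs}$ is the closure of its image in $\ol{\fX_{F_r}(G)}$. Its \emph{normalized wonderful compactification} $\wh X_{\bs}$ is the normalization of $\ol X_{\bs}$ in $\Bbbk(X)$.
\end{definition}

Thus $\wh X_{\bs}$ is a normal projective compactification of the normalization $X^\nu$ of $X$. It is the usual normalization of $\ol X_{\bs}$ in characteristic zero. In general the two are universally homeomorphic, and so have the same \'etale fundamental group.

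To treat both fundamental groups at once, we use the word \emph{cover} for a finite \'etale cover or, when $\Bbbk=\C$, a topological covering space. \emph{Simply connected} means that all covers are trivial. We will use the following standard facts.
\begin{enumerate}
\item[(C1)] A connected cover of a normal irreducible variety stays connected over each dense open subset.
\item[(C2)] On a smooth variety, covers extend uniquely across closed subsets of codimension at least two \cite[X.3.3]{SGA}. So covers of a projective variety can be pulled back along a rational map from a smooth variety.
\item[(C3)] The \'etale fundamental group of a connected projective variety is topologically finitely generated, and is unchanged by an algebraically closed extension of $\Bbbk$ \cite[X.1.8, X.2.9]{SGA}.
\item[(C4)] Let $Y$ be irreducible of dimension $c\geq1$ and let $Y\to\A^M$ be quasi-finite. The preimage $C$ of a general affine subspace of codimension $c-1$ is an irreducible curve. If $\Bbbk=\C$ and $Y$ is smooth, then $\pi_1(C)\to\pi_1(Y)$ is surjective \cite[Theorem 1.1]{FL}.
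\item[(C5)] A morphism of complex varieties is a topological fiber bundle over a dense open subset of the target \cite[Corollaire 5.1]{Ve}.
\end{enumerate}

Recall also that a closed $G$-stable subset of $\hm(\Gamma,G)$ has closed image in $\fX_\Gamma(G)$, and contains the closed orbit of every fiber that it meets. The same holds over any open subset of $\fX_\Gamma(G)$.

Finally, $G\quot G\cong T/W$ by \cite[Section 6]{St}, so evaluation at $\gamma\in\Gamma$ gives a morphism $\chi_\gamma:\fX_\Gamma(G)\to T/W$. The ring $\Bbbk[\wt T]^W$ is a polynomial ring on the fundamental characters, and $\Bbbk[T]^W$ is spanned by those monomials whose highest weight lies in the root lattice. Therefore $\wt T/W\cong\A^\ell$ and $T/W$ is toric. In particular, both are rational.

\section{Contracting a Boundary Curve}\label{contract}

In this section $X\subset\fX_\Gamma(G)$ is closed and irreducible, and $\gamma_1,\ldots,\gamma_r$ generate $\Gamma$. Let $T'$ be either $T$ or $\wt T$, put $\cB=T'/W$, and let $f:X\to\cB$ be a morphism lifting $\chi_{\gamma_1}$.

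\begin{definition}
A representation $\rho$ is \emph{transverse} if $\rho(\gamma_1)$ is regular semisimple and $\rho(\gamma_2),\ldots,\rho(\gamma_r)\in B^-B^+$ for every ordered pair $(B^-,B^+)$ of opposite Borel subgroups containing $\rho(\gamma_1)$.
\end{definition}

\begin{definition}
For a normal projective compactification $Z$ of $X^\nu$, let $Z^f$ be the normalization of the closure of the graph of $X^\nu\to\cB$ in $Z\times\cB$. We say that $f$ \emph{has sections} if $Z^f\to\cB$ has a rational section for every such $Z$.
\end{definition}

Note that $Z^f$ is proper over $\cB$ and contains $X^\nu$ as a dense open subset. Our aim is the following criterion.

\begin{theorem}\label{criterion}
Suppose that $f$ has sections, and that $X$ contains the class of a transverse representation with closed orbit. Then for all sufficiently large $N$ the compactification $\wh X_{\bs_N}$ given by \eqref{sN} is simply connected.
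\end{theorem}

Assume these two hypotheses for the rest of the section. We begin with two lemmas.

\begin{lemma}\label{open}
There is a smooth affine dense open subset $X^\circ\subset X$ over which every representation is transverse.
\end{lemma}

\begin{proof}
The representations with $\rho(\gamma_1)$ regular semisimple form the preimage of an open subset of $\fX_\Gamma(G)$. Triples $(g,B^-,B^+)$, where the Borel subgroups are opposite and $g\in B^-\cap B^+$ is regular semisimple, form a finite $W$-cover of the regular semisimple locus of $G$. So the non-transverse representations form a closed $G$-stable subset of that preimage. Its image is closed in our open subset, and misses the class of any transverse representation with closed orbit. The complement of the image therefore meets $X$, and we shrink this intersection to obtain $X^\circ$.
\end{proof}

Fix a closed embedding $X^\circ\subset\A^M$. The morphism $f$ is dominant, so its general fiber has dimension $c=\dim X-\ell$. If $c\geq1$, let $P$ be the space of $(c-1)$-tuples of affine linear functions on $\A^M$. For $(t,p)\in T'\times P$ put
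$$C_{t,p}=\{x\in X^\circ\mid f(x)=[t],\ p(x)=0\}.$$

\begin{lemma}\label{lefschetz}
Let $Z$ be a normal projective compactification of $X^\nu$, and let $Z'\to Z$ be a connected cover. If $c=0$, then $Z'=Z$. If $c\geq1$, then for all $(t,p)$ in a dense open subset of $T'\times P$, the set $C_{t,p}$ is an irreducible curve and the pullback of $Z'$ to its normalization is connected.
\end{lemma}

\begin{proof}
Let $\sigma$ be a rational section of $Z^f\to\cB$. Since $\cB$ is birational to the simply connected variety $\PP^\ell$, it follows from (C2) that the pullback of $Z'$ along $\sigma$ is trivial.

Suppose first that $Z'$ is finite \'etale, and put $E=\Bbbk(\cB)$. The pullback $Z''$ of $Z'$ to $Z^f$ is normal, and it is irreducible by (C1). The section $\sigma$ lifts to $Z''$. So $Z''$ has a normal local ring that contains $E$ and has residue field $E$. The algebraic closure of $E$ in $\Bbbk(Z'')$ lies in this local ring and injects into its residue field, so it equals $E$. Hence the generic fiber of $Z'|_{X^\circ}\to\cB$ is geometrically irreducible. If $c=0$, then $\Bbbk(Z')=E$ and $Z'=Z$. If $c\geq1$, we apply (C4) over $\ol E$. It shows that the preimage of $C_{t,p}$ in $Z'$ is a geometrically irreducible curve at the generic point of $T'\times P$. This property spreads to a dense open subset \cite[9.7.7]{EGA}.

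Now let $Z'$ be a topological cover. Choose a dense open $\cB^\circ\subset\cB$ over which $\sigma$ is regular and $Z^f$ is a topological fiber bundle with normal fibers. The total space is connected and the bundle has a section. So each fiber $\Phi$ is connected, hence irreducible, and $\pi_1(Z^f|_{\cB^\circ})$ is generated by $\pi_1(\Phi)$ and $\sigma_*\pi_1(\cB^\circ)$. By (C1) this group surjects onto $\pi_1(Z)$, and we saw that $\sigma_*\pi_1(\cB^\circ)$ maps trivially. Thus $\pi_1(\Phi)\to\pi_1(Z)$ is surjective, which settles the case $c=0$. If $c\geq1$, then (C1) lets us replace a general $\Phi$ by $\Phi\cap X^\circ$, and (C4) lets us replace that by $C_{t,p}$ for general $p$. By generic smoothness and (C5), the $C_{t,p}$ form a topological bundle of smooth curves over a dense open subset of $T'\times P$. The conclusion holds at one point of this subset, and hence at all of them.
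\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Write $Z_N=\wh X_{\bs_N}$. By Lemma \ref{lefschetz} we may assume $c\geq1$. By (C3) we may assume that $\Bbbk$ is uncountable; the sections for the $Z_N$, which are the only ones we use, persist after extending $\Bbbk$. There are only countably many covers to consider, namely the connected finite \'etale covers of the $Z_N$ and, over $\C$, their universal covers. Choose $(t_0,p)$ in the intersection of the corresponding open sets of Lemma \ref{lefschetz}, and put $\tau(z)=t_0\lambda(z)$. For each of these covers, the conclusion of the lemma holds at $(\tau(z),p)$ for $z=1$, and hence for all but finitely many $z\in\Gm$.

\emph{Step 1: a fibered surface.}
The set
$$\{(z,x)\in\Gm\times X^\circ\mid x\in C_{\tau(z),p}\}$$
has a unique irreducible component dominating $\Gm$, and it is a surface. Let $S$ be a smooth projective model of this surface on which $z:S\to\PP^1$ is a morphism. The general fiber is irreducible and birational to $C_{\tau(z),p}$. Hence the reduced fiber $D$ over $z=0$ is connected. The projection to $X^\circ$ defines rational maps $\phi_N:S\dashrightarrow Z_N$.

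Over a finite extension $K$ of $\Bbbk(S)$, the generic point of $S$ lifts to a representation $\rho:\Gamma\to G(K)$. By Lemma \ref{open} it is transverse. After enlarging $K$ and conjugating, $\rho(\gamma_1)$ is the image of $\tau(z)$ in $T$, which we denote by $\tau$. Then
$$\rho(\gamma_i)=u_ih_iv_i,\qquad u_i\in U^-(K),\quad h_i\in T(K),\quad v_i\in U^+(K)\qquad(i\geq2).$$
Let $\wt S$ be the normalization of $S$ in $K$. Choose a curve $H\subset S$ such that the big cell coordinates of all the $\rho(\gamma_i)$ are regular over $S\setminus H$. After blowing up $S$, and replacing $D$ and $H$ by their total transforms and $\wt S$ by the new normalization, we may assume that $D\cup H$ has simple normal crossings.

Let $\Sigma\subset D$ be the finite set of points lying on a component of $H$ that is not contained in $D$. Each point of $\Sigma$ is a smooth point of $D$. Consequently $D\setminus\Sigma$ is connected, and a cover of $D$ that is trivial over $D\setminus\Sigma$ is trivial. Near the preimage of $D\setminus\Sigma$ in $\wt S$, our coordinates have poles only along $z=0$. Choose $N_0\geq0$ such that they all become regular there after multiplication by $z^{N_0}$. None of these choices depends on $N$.

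\emph{Step 2: for $N>N_0$, the map $\phi_N$ is regular along $D\setminus\Sigma$ and sends it to a point.}
We have
$$\rho(\gamma_1^N\gamma_i\gamma_1^N)=(\tau^Nu_i\tau^{-N})\,(\tau^{2N}h_i)\,(\tau^{-N}v_i\tau^N).$$
Each big cell coordinate of this element is the corresponding coordinate of $\rho(\gamma_i)$ multiplied by $\alpha(\tau)^{-N}$ or $\alpha(\tau)^{-2N}$, for a positive root $\alpha$. By the choice of $\lambda$, each $\alpha(\tau)^{-1}$ is a constant times a positive power of $z$. So these coordinates are regular and vanish at every point over $D\setminus\Sigma$. The same is true of the coordinates of $\tau$. Thus $\rho(\bs_N)$ defines a rational map $\wt S\dashrightarrow\ol G^{\,r}$ that is regular at these points, with the semistable value $(e,\ldots,e)$.

Let $O$ be an affine neighborhood of $\mathbf e$ in $\ol{\fX_{F_r}(G)}$. Its preimage $O'$ in $Z_N$ is affine and finite over $O$. By the previous paragraph, the pullback to $\Bbbk(S)$ of a function on $O$, and hence of a function on $O'$, is integral over the local ring of $S$ at each point of $D\setminus\Sigma$. Since $S$ is normal, $\phi_N$ is regular at these points. It maps the connected set $D\setminus\Sigma$ into the finite fiber over $\mathbf e$, and so to a single point.

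\emph{Step 3: conclusion.}
Let $N>N_0$, let $Z'\to Z_N$ be one of our connected covers, and let $S'\to S$ be its pullback, defined by (C2). By Step 2 it is trivial over $D\setminus\Sigma$, and therefore over $D$.

If $Z'$ is finite \'etale, then the general fiber of $S'\to\PP^1$ is irreducible, by the choice of $(t_0,p)$. By Zariski's connectedness theorem the fiber $S'|_D$ is connected, so the cover has degree one. If $Z'$ is topological, then $S'$ is trivial over a neighborhood of $D$ that deformation retracts onto $D$. This neighborhood contains all nearby fibers of $S\to\PP^1$, and $S'$ is connected over a general fiber. Again the cover has degree one.
\end{proof}

\section{Simply Connected Compactifications of the Identity Component}\label{identity}

At the trivial representation, both hypotheses of Theorem \ref{criterion} are supplied by representations that factor through $\Z$.

\begin{proof}[Proof of Theorem \ref{main-thm}]
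Suppose first that $\mathrm{char}\,\Bbbk=0$ and $\Gamma$ has finite abelianization. The tangent space of $\hm(\Gamma,G)$ at the trivial representation lies in $\hm(\Gamma,\fg)=0$, where $\fg$ is the Lie algebra of $G$. So $X$ is a point.

In all other cases there is a surjection $\epsilon:\Gamma\to\Z$. By the Euclidean algorithm, any generating tuple is Nielsen equivalent to a tuple $(\gamma_1,\ldots,\gamma_r)$ with $\epsilon(\gamma_1)=1$. Then $\epsilon$ induces a morphism
$$\sigma:T/W=\fX_\Z(G)\longrightarrow\fX_\Gamma(G)\qquad\text{with}\qquad\chi_{\gamma_1}\circ\sigma=\mathrm{id}.$$
The image of $\sigma$ is irreducible and contains the trivial representation. So it lies in $X$, and its generic point lies in the normal locus of $X$. Take $\cB=T/W$ and $f=\chi_{\gamma_1}|_X$. The normal locus of $X$ is an open subset of every $Z^f$, and so $f$ has sections.

For a regular element $t\in T$, the representation $\gamma\mapsto t^{\epsilon(\gamma)}$ has closed orbit, and its class lies in $X$. It is transverse, because any two opposite Borel subgroups containing $t$ intersect in $T$. Theorem \ref{criterion} now applies, and $\bs_N$ is Nielsen equivalent to $(\gamma_1,\ldots,\gamma_r)$.
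\end{proof}

\begin{remark}\label{hom-normal}
The normality hypothesis holds whenever $\hm(\Gamma,G)$ is normal at the trivial representation. Indeed, the non-normal locus is closed and $G$-stable, so its image in $\fX_\Gamma(G)$ is closed and misses the trivial representation, and quotients of normal varieties are normal. This applies, for instance, if $H^2(\Gamma,\Bbbk)=0$, since deformations of the trivial representation are then unobstructed.
\end{remark}

\begin{example}\label{charp}
Theorem \ref{main-thm} can fail in positive characteristic for groups with finite abelianization. Let $\mathrm{char}\,\Bbbk=p\geq7$, let $G=\PGL_2$, and let
$$\Gamma=\langle a,b,s,t\mid a^p=b^p=1,\ s^3=ab,\ t^5=ab^{-1}\rangle.$$
Since $p$, $3$ and $5$ are odd, $\hm(\Gamma,\SL_2)\to\hm(\Gamma,G)$ is \'etale and bijective, hence an isomorphism. The equation $a^p=1$ defines the normal quadric cone $\cU\subset\SL_2$ of unipotent matrices. The third and fifth power maps are \'etale at the identity. So near the trivial representation $\hm(\Gamma,G)$ is \'etale over $\cU\times\cU$, and Remark \ref{hom-normal} applies. The component of $\hm(\Gamma,G)$ through that point has dimension $4$, its general orbit has dimension $3$, and $\tr(ab)$ is not constant on it. Hence $X$ is a curve.

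Put $x=\tr s$ and $y=\tr t$. The identity $\tr(ab)+\tr(ab^{-1})=4$ shows that $X$ dominates the curve
$$(x^3-3x)+(y^5-5y^3+5y)=4.$$
The normalization of this curve is a triple cover of the $y$-line. It is totally ramified at infinity, and since $y^5-5y^3+5y-2=(y-2)(y^2+y-1)^2$, its other branch points are $y=2$ and the five roots of $y^5-5y^3+5y=6$. These are simple branch points, so the genus is $2$. Thus no normal compactification of $X$ is \'etale simply connected.
\end{example}

\section{Zariski Dense Components over \texorpdfstring{$\C$}{C}}\label{dense}

In this section $\Bbbk=\C$ and $G$ is simple, with Lie algebra $\fg$. On a general component there is no evident section of $\chi_\gamma$, and we will construct one at infinity.

Fix an auxiliary presentation $F\to\Gamma$ and put $F'=[F,F]$. A representation $\rho:\Gamma\to G$ determines a homomorphism $\wt\rho:F'\to\wt G$, obtained by lifting the images of the generators arbitrarily. It is independent of the lifts and depends regularly on $\rho$. Let $V_1,\ldots,V_\ell$ be the fundamental representations of $\wt G$. For $\gamma\in F'$, the traces of $\wt\rho(\gamma)$ on the $V_i$ define a lift of $\chi_\gamma$,
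$$f_\gamma:\fX_\Gamma(G)\longrightarrow\A^\ell=\wt T/W.$$

The first lemma lets us treat several components at once.

\begin{lemma}\label{simultaneous}
Let $\theta_i:\Pi\to H_i$ be finitely many homomorphisms from a group to connected algebraic groups, each with Zariski dense image. Let $O_i\subset H_i$ be nonempty and open. Then some $\pi\in\Pi$ satisfies $\theta_i(\pi)\in O_i$ for all $i$.
\end{lemma}

\begin{proof}
Let $H$ be the closure of the image of $\Pi$ in $\prod H_i$. Its identity component is irreducible, maps onto each $H_i$, and meets the image of $\Pi$ in a dense subset.
\end{proof}

Let $v_i\in V_i$ be a highest weight vector and let $v_i^*$ be the dual weight vector. The principal minors $\Delta_i(g)=v_i^*(gv_i)$ define a map $\Delta:\wt G\to\C^\ell$. We call a zero of a map $\wt T\to\C^\ell$ \emph{simple} if the differential is invertible there.

\begin{lemma}\label{minors}
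The pairs $(g_1,g_2)\in\wt G^2$ for which the map $t\mapsto\Delta(g_1tg_2)$ on $\wt T$ has a simple zero form a nonempty Zariski open set.
\end{lemma}

\begin{proof}
The simple zeros form a variety that is \'etale over $\wt G^2$, which gives openness. To find one we use a Coxeter element, as in Steinberg's cross-section \cite{St}. Let $s_i$ be the simple reflections, let $\dot c\in\wt G$ represent $s_1\cdots s_\ell$, and put $\beta_i=s_1\cdots s_{i-1}\alpha_i$. The roots $\beta_i$ are linearly independent, and $\langle\omega_i,\beta_i^\vee\rangle=1$. The vector $\dot cv_i$ spans the weight space of weight $\omega_i-\beta_i$. Hence $\Delta(\dot c)=0$, and the linear form $\xi\mapsto v_i^*(\xi\dot cv_i)$ on $\fg$ is a nonzero multiple of the coordinate along the root space of $\beta_i$. Choose root vectors $\xi_i\in\fg_{\beta_i}$ with $v_i^*(\xi_i\dot cv_i)=1$, and put $h=\exp(\varepsilon\sum\xi_i)$.

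The map $t\mapsto\Delta(hth^{-1}\dot c)$ vanishes at $t=1$. Its differential sends $\xi\in\ft=\mathrm{Lie}(\wt T)$ to
$$\big(v_i^*((\Ad(h)\xi)\,\dot cv_i)\big)_i=-\varepsilon\,(\beta_i(\xi))_i+O(\varepsilon^2).$$
This is invertible for small $\varepsilon\neq0$.
\end{proof}

\begin{proposition}\label{sections}
Let $X\subset\fX_\Gamma(G)$ be closed and irreducible. Suppose that $X$ contains a Zariski dense representation and $\dim X\geq2\ell$. Then $f_\gamma|_X$ has sections for some $\gamma\in F'$. A single $\gamma$ can be chosen for finitely many such $X$.
\end{proposition}

\begin{proof}
The element will have the form $\gamma=b^nw_1a^mw_2$.

Let $R$ be an irreducible component of the preimage of $X$ in $\hm(\Gamma,G)$ that dominates $X$. It is closed and $G$-stable, so it contains all the closed orbits over $X$, and in particular a Zariski dense representation. A subgroup of $G$ is Zariski dense exactly when it is infinite and acts irreducibly on $\fg$. Irreducibility is an open condition, and the representations with finite image form a countable union of closed sets. So a very general point of $R$ is a Zariski dense representation.

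\emph{Step 1: the choice of $a$ and $b$.}
Choose a Zariski dense $\rho\in R$ at which $R\to X$ is a submersion of smooth varieties. Choose $2\ell$ tangent vectors to $R$ at $\rho$ with independent images in the tangent space of $X$. They are cocycles $u_1,\ldots,u_{2\ell}:F\to\fg$ with linearly independent classes in $H^1(F,\fg)$. We claim that
$$\Theta=(u_1,\ldots,u_{2\ell},\rho):F\longrightarrow\fg^{2\ell}\rtimes G$$
has dense image. The closure of the image maps onto $G$, so it meets $\fg^{2\ell}$ in a $G$-submodule. If this submodule is proper, then by Schur's lemma it is killed by a nonzero map $(x_j)\mapsto\sum c_jx_j$. In that case $\sum c_ju_j$ is the pullback of an algebraic cocycle $G\to\fg$. Since $G$ is reductive it is a coboundary, a contradiction. This proves the claim. As $\fg^{2\ell}\rtimes G$ is perfect, $\Theta(F')$ is dense as well.

We may therefore choose $a,b\in F'$ such that $\rho(a)$ and $\rho(b)$ are regular semisimple and the vectors $(u_j(a),u_j(b))$ give a basis of
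$$\fg/(1-\Ad\rho(a))\fg\ \oplus\ \fg/(1-\Ad\rho(b))\fg,$$
because this is a nonempty open condition on $(\Theta(a),\Theta(b))$. It implies that $(f_a,f_b):R\to\A^{2\ell}$ is a submersion at $\rho$. Take a smooth subvariety of $R$ through $\rho$ on which this map is \'etale. After passing to an \'etale neighborhood we can diagonalize the images of $a$ and $b$, and we conjugate the family so that the image of $b$ lies in $\wt T$. We obtain a smooth irreducible variety $Y$, a family of representations $(\rho_y)_{y\in Y}$ with classes in the smooth locus of $X$, and morphisms $h:Y\to\wt G$ and $t_a,t_b:Y\to\wt T$, such that
$$\wt\rho_y(a)=h(y)\,t_a(y)\,h(y)^{-1},\qquad\wt\rho_y(b)=t_b(y).$$
Moreover $(t_a,t_b):Y\to\wt T^2$ is \'etale, and some $\rho_{y_0}$ is Zariski dense.

\emph{Step 2: the choice of $w_1$, $w_2$ and $m$.}
The group $\wt\rho_{y_0}(F')$ is dense in $\wt G$. By Lemma \ref{minors} there are $w_1,w_2\in F'$ such that
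\begin{equation}\label{Psi}
t\longmapsto\Delta\big(\wt\rho_y(w_1)\,h(y)\,t\,h(y)^{-1}\,\wt\rho_y(w_2)\big)
\end{equation}
has a simple zero for $y=y_0$, and hence for all $y$ in a dense open subset of $Y$. Torsion points are Zariski dense in $\wt T$, so this subset contains a point $y_1$ for which $t_a(y_1)$ has finite order.

Near $y_1$ write $t_a=t_a(y_1)\exp x$, with $x\in\ft$ small. Then $(x,t_b)$ are holomorphic coordinates on $Y$, and \eqref{Psi} has a simple zero $\exp\vartheta(x,t_b)$ with $\vartheta$ holomorphic. Let $m$ be a multiple of the order of $t_a(y_1)$, and put
$$w=w_1a^mw_2,\qquad A(y)=\Delta(\wt\rho_y(w)).$$
Near $y_1$, the function $A$ is the value of \eqref{Psi} at $t=\exp(mx)$. For large $m$, the contraction principle solves the equation $x=\vartheta(x,t_b(y_1))/m$ in a small ball about $0$. Let $y_2\in Y$ be the point with this coordinate $x$ and with $t_b(y_2)=t_b(y_1)$. Then $A(y_2)=0$. By the chain rule, $\partial A/\partial x$ at $y_2$ is an invertible matrix times $m-\partial\vartheta/\partial x$, so it is invertible for large $m$. After shrinking $Y$ around $y_2$, the morphism
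$$(A,t_b):Y\longrightarrow\C^\ell\times\wt T$$
is therefore \'etale.

\emph{Step 3: the choice of $n$.}
Pull this morphism back along $z\mapsto(0,t_b(y_2)\lambda(z))$. The result is nonempty and \'etale over $\Gm$. By Puiseux's theorem there is a point $\eta_0\in Y(\C((u)))$ with
$$A(\eta_0)=0,\qquad t_b(\eta_0)=\tau:=t_b(y_2)\lambda(u^d)$$
for some $d\geq1$. Let $E=\C(c_1,\ldots,c_\ell)$ be the function field of $\cB=\A^\ell$, and give $\Omega=E((u))$ its $u$-adic absolute value. Then $|\alpha_i(\tau)|>1$ for all $i$. It follows that $|\omega_i(\tau)|>1$, and that $|\mu(\tau)|<|\omega_i(\tau)|$ for each weight $\mu\neq\omega_i$ of $V_i$.

The inverse function theorem over the complete field $\Omega$ gives an analytic map $\xi\mapsto\eta(\xi)\in Y(\Omega)$, defined on a closed ball about $0\in\Omega^\ell$, with $A(\eta(\xi))=\xi$ and $t_b(\eta(\xi))=\tau$. For a weight $\mu$ of $V_i$, let $A_{i,\mu}(y)$ be the trace of the diagonal block of $\wt\rho_y(w)$ belonging to $\mu$. In particular $A_{i,\omega_i}$ is the $i$-th component of $A$. After shrinking the ball, all the functions $A_{i,\mu}\circ\eta$ are bounded and Lipschitz on it.

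Put $\gamma=b^nw$. At $\eta(\xi)$, the $i$-th component of $f_\gamma$ is $\sum_\mu\mu(\tau)^nA_{i,\mu}(\eta(\xi))$. So the equation $f_\gamma(\eta(\xi))=(c_1,\ldots,c_\ell)$ reads
$$\xi_i=\omega_i(\tau)^{-n}c_i-\sum_{\mu\neq\omega_i}\left(\frac{\mu(\tau)}{\omega_i(\tau)}\right)^nA_{i,\mu}(\eta(\xi)),\qquad1\leq i\leq\ell.$$
For all large $n$ the right side is a contraction of the ball into itself, so there is a solution. It gives an $\Omega$-point of the smooth locus of $X$ lying over the generic point $\mathrm{Spec}\,E$ of $\cB$, by way of the inclusion $E\subset E((u))$.

Let $f=f_\gamma|_X$. For any normal projective compactification $Z$ of $X^\nu$, this is an $\Omega$-point of $Z^f$. By properness it extends to an $E[[u]]$-point over $\mathrm{Spec}\,E$. Setting $u=0$ gives a rational section of $Z^f\to\cB$.

For finitely many $X$, Lemma \ref{simultaneous} with $\Pi=F'\times F'$ provides a common pair $(a,b)$, and then a common pair $(w_1,w_2)$. We then take $m$ sufficiently large and divisible, and finally $n$ sufficiently large.
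\end{proof}

\begin{proof}[Proof of Theorem \ref{dense-thm}]
Apply Proposition \ref{sections} to the finitely many components $X$ in the statement, and let $\gamma_1\in\Gamma$ be the image of $\gamma$. Each $f_\gamma|_X$ is dominant. So each $X$ contains a Zariski dense representation $\rho_X$ with $\rho_X(\gamma_1)$ regular semisimple, and its orbit is closed. Let $O_X\subset G$ be the intersection of the finitely many big cells $B^-B^+$ with $\rho_X(\gamma_1)\in B^-\cap B^+$. It is a dense open set.

Let $x_1,\ldots,x_k$ generate $\Gamma$. By Lemma \ref{simultaneous} there is $y\in\Gamma$ such that $\rho_X(y)$ and all the $\rho_X(x_iy)$ lie in $O_X$, for every $X$. Each $\rho_X$ is then transverse for the generating tuple $(\gamma_1,y,x_1y,\ldots,x_ky)$. Now apply Theorem \ref{criterion}, with $N$ large enough for all $X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rankone}]
If $X$ is a curve, then $\wh X_{\bs}$ is its smooth projective model for every $\bs$, and the assertion is clear. It is also clear for points. Suppose that $\dim X\geq2$, and take the presentation $\bs$ of Theorem \ref{dense-thm}. It remains to treat the components that contain no Zariski dense representation.

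A representation with closed orbit has reductive Zariski closure. A proper reductive subgroup of $\PGL_2(\C)$ is conjugate into $T\rtimes\Z/2$, or is conjugate to one of three finite groups. The latter contribute finitely many points of $\fX_\Gamma(G)$. So $X$ is the closure of the image of an irreducible component of $\hm(\Gamma,T\rtimes\Z/2)$. The lifts of a fixed homomorphism $\Gamma\to\Z/2$ form a closed subgroup of a torus, so these components are rational, and $X$ is unirational. By \cite{Se} a resolution of $\wh X_{\bs}$ is simply connected, and by (C1) so is $\wh X_{\bs}$.
\end{proof}

We do not know whether the dimension bound in Theorem \ref{dense-thm} is optimal in higher rank.

\begin{question}
For $\mathrm{rank}(G)\geq2$, what is the least integer that can replace $2\,\mathrm{rank}(G)$ in Theorem \ref{dense-thm}?
\end{question}

\section{Dependence on the Presentation}\label{counter}

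We continue to work over $\C$, and we prove Theorem \ref{counter-thm}. Character varieties are known to have essentially arbitrary components \cite{KM,Ra}. The difficulty here is that the component must contain the trivial representation, and that its whole connected component must be normal. We will write relations that force a certain word to be unipotent, and whose solutions are then given by square roots of traces.

Define $\kappa:\SL_2^4\to\SL_2$ by $\kappa(a,b,c,d)=[a,b][c,d]$. The next lemma is well known; the argument is that of \cite[Section 11]{Si}.

\begin{lemma}\label{flat}
The morphism $\kappa$, the induced morphism $\ol\kappa:\PGL_2^4\to\SL_2$, and their Cartesian powers are flat with normal fibers. Hence preimages of normal subvarieties under these maps are normal.
\end{lemma}

\begin{proof}
By \cite[Section 3.7]{Go}, a critical point of $\kappa$ is a tuple that centralizes a nonzero element of $\mathfrak{sl}_2$. Such tuples form a set of dimension at most $2+4=6$. Every component of a fiber has dimension at least $9$, so it contains a noncritical point and has dimension exactly $9$. Thus $\kappa$ is flat, and its fibers are local complete intersections that are smooth in codimension one. They are normal by Serre's criterion. These properties pass to $\ol\kappa$ because $\SL_2\to\PGL_2$ is \'etale, and they pass to products. The last assertion is \cite[6.5.4]{EGA}.
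\end{proof}

\begin{lemma}\label{root}
Let $n=1+\nu$ and $n'=1+\nu'$ be unipotent elements of $\SL_2$. Put $\delta=\tr(\nu\nu')$ and $K=1+\nu'\nu$. The solutions $k\in\SL_2$ of
$$k\,nn'\,k=n'n$$
are the matrices $k=K/y$ with $y\neq0$ and $y^2=1+\delta$. They satisfy $y=\frac12\tr(knn')$ and $k^{-1}nk=1+(1+\delta)\nu$.
\end{lemma}

\begin{proof}
We have $\nu^2=\nu'^2=0$ and $\nu\nu'+\nu'\nu=\delta$. From these one computes
\begin{gather*}
\det K=1+\delta,\qquad K\nu=\nu,\qquad\nu K=(1+\delta)\nu,\qquad Knn'K=(1+\delta)\,n'n,\\
Knn'=1+\delta+\nu+(1+\delta)\nu'=\tfrac12\,(n'n^2n'+1).
\end{gather*}
So each $K/y$ is a solution with the stated properties. Conversely, let $k$ be a solution and put $s=knn'$. Then $s^2=n'n^2n'$, and the Cayley--Hamilton theorem gives $(\tr s)s=s^2+1=2Knn'$. Hence $yk=K$ with $y=\frac12\tr s$. Since $\nu'\nu$ has rank at most one, $K\neq0$, and so $y\neq0$. Taking determinants gives $y^2=1+\delta$.
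\end{proof}

Fix $g\geq1$ and let $J=\{\pm1,\ldots,\pm(g+1)\}$. In the free group on $x_1,\ldots,x_{16}$ put
$$n=\kappa\big(\kappa(x_1,\ldots,x_4),\ \ldots,\ \kappa(x_{13},\ldots,x_{16})\big),\qquad n_i=x_inx_i^{-1}.$$
The word $n$ is trivial in every metabelian group. Write $n^k=k^{-1}nk$. Let $\Lambda$ be the group with generators $x_i$ and $k_{i,j}$, for $1\leq i\leq16$ and $j\in J$, and with relations
\begin{gather}
k_{i,j}\,n\,n_i^{\,j}\,k_{i,j}=n_i^{\,j}\,n,\label{R1}\\
[\,n^{k_{i,1}},n\,]=1,\qquad n^{k_{i,1}}\,n^{k_{i,-1}}=n^2.\label{R2}
\end{gather}
We use the same letters for elements of $\Lambda$ and for their images under a representation. Let $C$ be the smooth projective curve of genus $g$ with affine equation
$$y^2=\prod_{j\in J}(1+j\delta).$$

\begin{proposition}\label{Lambda}
The connected component $P$ of the trivial representation in $\hm(\Lambda,\SL_2)$ is normal. There is a nonconstant conjugation invariant morphism $(\delta,y):P\to C$ with $\delta=\tr(nn_i)-2$ for some $i$.
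\end{proposition}

\begin{proof}
We first show that $\tr n\in\{0,2,-2\}$ for every representation. Otherwise we may assume that $n=\mathrm{diag}(\zeta,\zeta^{-1})$ with $\zeta^4\neq1$. Fix $i$ and put $k=k_{i,1}$. The first relation in \eqref{R2} gives $n^k=n^{\pm1}$. If $n^k=n^{-1}$, the second makes $n^3$ conjugate to $n$, which forces $\zeta^4=1$. So $k$ is diagonal. Relation \eqref{R1} now says that
$$(kn)\,n_i\,(kn^{-1})=n_i.$$
The left side multiplies the off-diagonal entries of $n_i$ by $\zeta^{\pm2}$, so $n_i$ is diagonal. Hence every $x_i$ normalizes the diagonal torus. This normalizer is metabelian, so $n=1$, a contradiction.

It follows that the locus $\tr n=2$ is open and closed in $\hm(\Lambda,\SL_2)$. Let $Q\subset\SL_2^{16}$ be the preimage under the word map $n$ of the normal cone $\cU$ of unipotent matrices. By Lemma \ref{flat}, $Q$ is normal of pure dimension $47$, and the locus $n=1$ has dimension $45$. On $Q$ put $\nu=n-1$, $\nu_i=n_i-1$ and $\delta_i=\tr(\nu\nu_i)=\tr(nn_i)-2$.

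We apply Lemma \ref{root} with $n'=n_i^{\,j}=1+j\nu_i$. It shows that the solutions of \eqref{R1} over $Q$ form a variety isomorphic to
$$\{(x,(y_{i,j}))\mid x\in Q,\ \ y_{i,j}\neq0,\ \ y_{i,j}^2=1+j\delta_i(x)\},$$
where the $y_{i,j}$ are invariant functions. On this variety $n^{k_{i,\pm1}}=1+(1\pm\delta_i)\nu$, so \eqref{R2} holds automatically. The variety is \'etale over $Q$, and therefore normal. So $P$ is normal, and it dominates an irreducible component $Q^0$ of $Q$.

The $\delta_i$ vanish at the trivial representation. Suppose that they all vanish on $Q^0$. At a general point we may conjugate $\nu$ to the matrix unit $E_{12}$, and then $-\delta_i$ is the square of the lower left entry of $x_i$. So all the $x_i$ lie in one Borel subgroup. But such tuples form a set of dimension at most $1+32<47$. Hence some $\delta_i$ is not constant on $P$. We take $\delta=\delta_i$ and $y=\prod_{j\in J}y_{i,j}$.
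\end{proof}

\begin{proof}[Proof of Theorem \ref{counter-thm}]
Let $q$ be the number of generators of $\Lambda$. In \eqref{R1} and \eqref{R2}, replace each generator by the word $\kappa$ in four new letters. This defines a group $\Gamma$ with $4q$ generators, together with a homomorphism $\Lambda\to\Gamma$. All the relators are products of commutators, so $\Gamma$ is exponent canceling.

A tuple in $G^{4q}$ is a representation of $\Gamma$ exactly when every relator of $\Lambda$ takes the value $\pm1$ at its image under $\ol\kappa^{\,q}:G^{4q}\to\SL_2^q$. So the preimage of $P$ is open and closed in $\hm(\Gamma,G)$. Let $R$ be its connected component through the trivial representation. By Lemma \ref{flat}, $R$ is normal and dominates $P$. Hence $X=\fX^0_\Gamma(G)=R\quot G$ is normal, and Proposition \ref{Lambda} gives a nonconstant morphism $(\delta,y):X\to C$.

We now choose a presentation for which this morphism extends. Let $\gamma\in\Gamma$ be the image of $nn_i$, with $i$ as in Proposition \ref{Lambda}. Let $\bs$ consist of the $4q$ given generators, the element $\gamma$, and the powers $\gamma^p$ for $4q+2$ distinct primes $p$. Here $\ol G=\PP(M_2(\C))$, and $L$ is a positive power of $\mathcal O(1)$. Let $\ol R$ be the closure of $R$ in $\ol G^{\,8q+3}$. We claim that a point of $\ol R$ is unstable if its $\gamma$-coordinate is nilpotent.

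We may assume that this coordinate is $[E_{12}]$. Take a sequence in $R$ converging to the point, and lift the images of $\gamma$ to matrices $h_m\in\SL_2(\C)$. Then $\|h_m\|\to\infty$. After passing to a subsequence, $h_m$ has an eigenvalue $\zeta_m$ with $|\zeta_m|\leq1$ and $\zeta_m\to\zeta$. The Cayley--Hamilton theorem gives
$$\zeta_m^{p-1}h_m^p=(1+\zeta_m^2+\cdots+\zeta_m^{2p-2})\,h_m-\zeta_m(1+\zeta_m^2+\cdots+\zeta_m^{2p-4}).$$
So $[h_m^p]\to[E_{12}]$ unless $\zeta^2$ is a primitive $p$-th root of unity, which happens for at most one $p$. Thus at least $4q+2$ of the $8q+3$ coordinates of our point equal $[E_{12}]$. Conjugation by $\mathrm{diag}(t,1)$ has weight $1$ on $E_{12}$ and weights at least $-1$ on $M_2(\C)$. It therefore sends the tensor product of the coordinates to $0$ as $t\to0$. This proves the claim.

Consequently $[\tr^2:\det]$, applied to the $\gamma$-coordinate, is an invariant morphism from the semistable locus of $\ol R$ to $\PP^1$. It descends to a morphism $\ol X_{\bs}\to\PP^1$ that extends $(2+\delta)^2$. The map $(2+\delta)^2:C\to\PP^1$ is finite and $\wh X_{\bs}$ is normal, so $X\to C$ extends to a morphism $\wh X_{\bs}\to C$. Its Stein factorization is a proper map with connected fibers onto a smooth projective curve of genus at least $g$. Such a map is surjective on fundamental groups, and a surface group of genus at least $g$ surjects onto that of genus $g$. Finally, $\pi_1(X)$ surjects onto $\pi_1(\wh X_{\bs})$ by (C1).
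\end{proof}

The group $\Gamma$ above is exponent canceling, but the presentation $\bs$ is not, since it has redundant generators. The construction also relies on identities that are special to $2\times2$ matrices. We leave the following open.

\begin{question}
Suppose that $\fX^0_\Gamma(G)$ is normal. Can its normalized wonderful compactification fail to be simply connected for an exponent canceling presentation? Does Theorem \ref{counter-thm} hold for simple groups of higher rank?
\end{question}

\begin{thebibliography}{BLR2}

\bibitem[AB]{AB} H. Arg\"uz and P. Bousseau, \emph{Log Calabi--Yau compactifications of $SL(2,\C)$ character varieties}, arXiv:2608.10918.

\bibitem[BHP]{BHP} I. Biswas, A. Hogadi and A. J. Parameswaran, \emph{Fundamental group of a geometric invariant theoretic quotient}, Transform. Groups \textbf{20} (2015), 367--379.

\bibitem[BL]{BL} I. Biswas and S. Lawton, \emph{Fundamental group of moduli spaces of representations}, Geom. Dedicata \textbf{178} (2015), 135--141.

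\bibitem[BLR1]{BLR1} I. Biswas, S. Lawton and D. Ramras, \emph{Fundamental groups of character varieties: surfaces and tori}, Math. Z. \textbf{281} (2015), 415--425.

\bibitem[BLR2]{BLR2} I. Biswas, S. Lawton and D. Ramras, \emph{Wonderful compactification of character varieties}, with an appendix by A. Caine and S. Evens, Pacific J. Math. \textbf{302} (2019), 413--435; arXiv:1703.04431.

\bibitem[BK]{BK} M. Brion and S. Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[DP]{DP} C. De Concini and C. Procesi, \emph{Complete symmetric varieties}, in: Invariant theory (Montecatini, 1982), Lecture Notes in Math. 996, Springer, 1983, 1--44.

\bibitem[FL]{FL} W. Fulton and R. Lazarsfeld, \emph{Connectivity and its applications in algebraic geometry}, in: Algebraic geometry (Chicago, 1980), Lecture Notes in Math. 862, Springer, 1981, 26--92.

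\bibitem[Go]{Go} W. Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. \textbf{54} (1984), 200--225.

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, parts 2 and 3, Publ. Math. IH\'ES \textbf{24} (1965) and \textbf{28} (1966).

\bibitem[SGA]{SGA} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[KM]{KM} M. Kapovich and J. Millson, \emph{On representation varieties of Artin groups, projective arrangements and the fundamental groups of smooth complex algebraic varieties}, Publ. Math. IH\'ES \textbf{88} (1998), 5--95.

\bibitem[MPL]{MPL} M. Macasieb, K. Petersen and R. van Luijk, \emph{On character varieties of two-bridge knot groups}, Proc. Lond. Math. Soc. \textbf{103} (2011), 473--507.

\bibitem[Ma]{Ma} C. Manon, \emph{Compactifications of character varieties and skein relations on conformal blocks}, Geom. Dedicata \textbf{179} (2015), 335--376.

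\bibitem[MS]{MS} J. Morgan and P. Shalen, \emph{Valuations, trees, and degenerations of hyperbolic structures, I}, Ann. of Math. \textbf{120} (1984), 401--476.

\bibitem[Ra]{Ra} I. Rapinchuk, \emph{On the character varieties of finitely generated groups}, Math. Res. Lett. \textbf{22} (2015), 579--604.

\bibitem[Se]{Se} J.-P. Serre, \emph{On the fundamental group of a unirational variety}, J. London Math. Soc. \textbf{34} (1959), 481--484.

\bibitem[Si]{Si} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety, II}, Publ. Math. IH\'ES \textbf{80} (1994), 5--79.

\bibitem[St]{St} R. Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES \textbf{25} (1965), 49--80.

\bibitem[Str]{Str} E. Strickland, \emph{A vanishing theorem for group compactifications}, Math. Ann. \textbf{277} (1987), 165--171.

\bibitem[Su]{Su} T. Su, \emph{Log Calabi--Yau compactifications of relative character varieties}, arXiv:2611.39056.

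\bibitem[Ti]{Ti} J. Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20} (1972), 250--270.

\bibitem[Ve]{Ve} J.-L. Verdier, \emph{Stratifications de Whitney et th\'eor\`eme de Bertini--Sard}, Invent. Math. \textbf{36} (1976), 295--312.

\end{thebibliography}

\end{document}
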